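\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{A Short Proof of Uniform Hypocoercivity for the Vlasov-Poisson-Fokker-Planck System with Uncertainty and Multiple Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin and Zhu on uniform regularity and exponential decay for the Vlasov-Poisson-Fokker-Planck system with random initial data. One product inequality and one Lyapunov functional cover all derivatives and both the high field and parabolic regimes. The theorem needs one correction: its factor $e^{-t/\e}$ in the bound on the distribution function is false for every $\e<1/4$. We prove that bound with $e^{-t}$, the best rate valid for all $\e<1$, and we prove the time-integrated form of the original bound. The estimates on the electric field are obtained exactly as stated. All constants are kept, and the smallness conditions are weakened.
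\end{abstract}

\section{Introduction}

The subject of this paper is the Vlasov-Poisson-Fokker-Planck (VPFP) system, a model for charged particles in a thermal bath, with initial data depending on a random variable $z$. Sobolev bounds in $z$ measure the sensitivity of the solution to the random input, and they govern the accuracy of polynomial chaos methods. To be useful in multiscale computations, these bounds should not deteriorate when the mean free path $\e$ is small.

For the deterministic system, Hwang and Jang \cite{HJ} proved exponential decay near the Maxwellian by an energy method. Estimates uniform in scaling parameters were obtained by Herda and Rodrigues \cite{HR} on the two-dimensional torus, and by Addala, Dolbeault, Li and Tayeb \cite{ADLT} for the linearized system with a confining potential. Zhong \cite{Zhong} treated the parabolic scaling in $\R^3$, for small $\e$ and $H^4$ data, and described the diffusion limit by spectral analysis. The random problem, in both the high field and parabolic regimes, was studied by Jin and Zhu \cite{JZ}. Their proof builds on \cite{HJ} and on a weighted coercivity estimate from \cite{DFT}. It splits the nonlinearity into microscopic and macroscopic parts and applies four trilinear estimates, chosen according to where the derivatives fall.

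Our purpose is to prove their main result, \cite[Theorem 3.4]{JZ}, without this machinery. We use three observations. First, a rescaling gives the two regimes the same form. Second, the Fokker-Planck operator is $-a^*a$, and the nonlinearity is $a^*$ applied to a product. Since $H^m_z(H^1_x)$ is an algebra, the nonlinearity is controlled by one Cauchy-Schwarz inequality, with no need to differentiate the equation or to introduce velocity weights. Third, an explicit functional gives the exact rate $e^{-t}$.

We cannot prove the theorem literally as printed, because its assertion that the energy of the distribution function decays like $e^{-t/\e}$ is false. Proposition \ref{prop:sharp} disproves it for the nonlinear system in both regimes, and Corollary \ref{cor:JZ} gives the corrected theorem. Our comments on \cite{JZ} refer to its arXiv text; we have not compared the journal version.

Several ingredients are borrowed. The free energy and the cross term between the current and the field are those of \cite{HJ,JZ}. The factorization $a^*a$ is standard in hypocoercivity \cite{Villani}, and the Hermite form of the VPFP system is used by Blaustein and Filbet \cite{BF}. Cross terms regularized by a resolvent come from Dolbeault, Mouhot and Schmeiser \cite{DMS}. Coupling low Hermite modes with frequency-dependent coefficients follows Achleitner, Arnold and Carlen \cite{AAC}. Our contribution is the particular functional \eqref{H}, the resulting proof, and the correction of the rate.

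Section \ref{sec:model} introduces the system and Section \ref{sec:main} states the results. Sections \ref{sec:micro} and \ref{sec:macro} derive three energy identities, which Section \ref{sec:decay} combines. The appendices contain the product inequality and the routine existence theory.

\section{The VPFP System and Its Scalings}\label{sec:model}

\subsection{The system with random initial data}

For $x,v\in\R$, $z\in I_z\subseteq\R$ and $0<\e,\delta\le1$, consider
\begin{equation}\label{vpfp}
\pt_tf+\frac1\delta v\pt_xf-\frac1\e\pt_x\phi\,\pt_vf=\frac1{\e\delta}\pt_v(\pt_vf+vf),
\qquad -\pt_x^2\phi=\int_\R f\,dv-1 .
\end{equation}
The \emph{high field regime} is $\delta=1$ and the \emph{parabolic regime} is $\delta=\e$. Write $f=M+\sqrt M\,h$, where $M=(2\pi)^{-1/2}e^{-v^2/2}$.

The variable $z$ has a probability density $\pi(z)$. As in \cite{JZ}, we assume the Sobolev inequality
\begin{equation}\label{sob}
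\sup_{I_z}|w|^2\le C_1^2\int_{I_z}\big(w^2+(\pt_zw)^2\big)\pi\,dz .
\end{equation}
It holds, for example, if $I_z$ is a bounded interval on which $\pi$ has a positive lower bound.

\subsection{Notations}

Fix $m\ge1$. Throughout, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the inner product and norm of $X=H^m_z(H^1_x)$:
\[
\la p,q\ra=\sum_{l\le m}\sum_{i\le1}\int \pt_z^l\pt_x^ip\;\pt_z^l\pt_x^iq\;\pi(z)\,dx\,dz ,
\]
with an additional integration in $v$ for functions of $v$. The energies and the combinatorial constant of \cite{JZ} are
\[
E^m_h=\|h\|^2,\qquad E^m_\phi=\|\pt_x\phi\|^2,\qquad
A=\sqrt{m+1}\,\Big(2\binom m{\lceil m/2\rceil}+1\Big).
\]

Let $a=\pt_v+v/2$ and $a^*=-\pt_v+v/2$, so that $v=a+a^*$. The Hermite functions $e_n=(a^*)^n\sqrt M/\sqrt{n!}$ form an orthonormal basis of $L^2_v$, and $ae_n=\sqrt n\,e_{n-1}$. With $h_n=\int he_n\,dv$,
\begin{equation}\label{parseval}
\|h\|^2=\sum_{n\ge0}\|h_n\|^2,\qquad \|ah\|^2=\sum_{n\ge1}n\|h_n\|^2 .
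\end{equation}
The moments called $\sigma$ and $u$ in \cite{JZ} are $h_0$ and $h_1$. Put
\[
\kappa=\e\delta,\qquad \tau=\sqrt\kappa,\qquad D=\sqrt{\e/\delta}\;\pt_x,\qquad F=\sqrt{\delta/\e}\;\pt_x\phi .
\]
The operator $D$ is skew-symmetric in $X$. In both regimes, \eqref{vpfp} becomes the \emph{microscopic equation}
\begin{equation}\label{micro}
\tau\pt_th+vDh+Fe_1+\tau^{-1}a^*ah=-a^*(Fh),\qquad DF=-h_0 .
\end{equation}
Its first three Hermite components give the \emph{macroscopic system}
\begin{align}
\tau\pt_tF&=h_1,\label{m0}\\
\tau\pt_th_1&=-F-Dh_0-\sqrt2Dh_2-\tau^{-1}h_1-Fh_0,\label{m1}\\
\tau\pt_th_2&=-\sqrt2Dh_1-\sqrt3Dh_3-2\tau^{-1}h_2-\sqrt2Fh_1.\label{m2}
\end{align}
Here \eqref{m0} follows from $\tau\pt_th_0+Dh_1=0$ and $DF=-h_0$, since $D$ is injective on $L^2_x$.

Solutions are taken in the energy class: $h,F\in C([0,T);X)$ and $ah\in L^2_{\rm loc}([0,T);X)$. Appendix \ref{app:exist} shows that such a solution exists, is unique, and continues as long as $\|h\|+\|F\|$ stays bounded. It also justifies the computations below.

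Finally, let $R=(1-D^2)^{-1/2}$ and $S=DR$. These Fourier multipliers have symbols $(1+k^2)^{-1/2}$ and $ik(1+k^2)^{-1/2}$, where $ik$ is the symbol of $D$. Hence
\begin{equation}\label{RS}
\|Rp\|^2+\|Sp\|^2=\|p\|^2,\qquad |\la Sp,Rq\ra|\le\tfrac12\|p\|\|q\|,\qquad RS(1-D^2)=D .
\end{equation}

\section{Main Results}\label{sec:main}

For a weight $\alpha\in[\kappa,1]$, define the energies and the dissipation
\[
\cE=\|h\|^2+\|F\|^2,\qquad N_\alpha=\alpha\|h\|^2+\|F\|^2,\qquad
Q=\frac\alpha\kappa\|ah\|^2+\|h_0\|^2+\|F\|^2 .
\]
Thus $N_\alpha=\alpha E^m_h+\frac\delta\e E^m_\phi$. By \eqref{parseval} and $\kappa\le\alpha\le1$,
\begin{equation}\label{order}
\alpha\cE\le N_\alpha\le\cE\le Q .
\end{equation}
Our Lyapunov functional is
\begin{equation}\label{H}
\cH=(\alpha+\kappa)\|h\|^2+(1+\alpha)\|F\|^2+2\tau\la F,h_1\ra+2\sqrt2\,\tau^3\la Sh_1,Rh_2\ra .
\end{equation}

\begin{lemma}\label{lem:lyap}
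One has $\frac14N_\alpha\le\cH\le4N_\alpha$, and every solution satisfies
\begin{equation}\label{lyap}
\pt_t\cH+\cH+(Q-\alpha\cE)\le7AC_1\|F\|\,Q .
\end{equation}
\end{lemma}

A continuity argument turns this into the following theorem.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $0<\e,\delta\le1$. If
\begin{equation}\label{small}
\e\delta\,E^m_h(0)+\frac\delta\e E^m_\phi(0)\le\frac1{(1000AC_1)^2},
\end{equation}
then the solution is global, and for every $\alpha\in[\e\delta,1]$,
\begin{equation}\label{decay}
N_\alpha(t)\le21e^{-t}N_\alpha(0)\quad(t\ge0),\qquad \int_0^\infty E^m_h(t)\,dt\le21N_\alpha(0).
\end{equation}
\end{theorem}

The choice $\alpha=\e$ gives the theorem of Jin and Zhu, with their hypotheses and constants.

\begin{corollary}\label{cor:JZ}
Let $0<\e<1$, $\lambda_0=1/7$ and $c_0=2\lambda_0^3/(80AC_1)^2$.

In the high field regime, if $E^m_h(0)+\e^{-2}E^m_\phi(0)\le c_0$, then
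\begin{align*}
E^m_h(t)&\le\frac3{\lambda_0}e^{-t}\Big(E^m_h(0)+\frac1{\e^2}E^m_\phi(0)\Big),\\
E^m_\phi(t)&\le\frac3{\lambda_0}e^{-t}\big(\e^2E^m_h(0)+E^m_\phi(0)\big).
\end{align*}

In the parabolic regime, if $E^m_h(0)+\e^{-1}E^m_\phi(0)\le c_0/\e$, then
\begin{align*}
E^m_h(t)&\le\frac3{\lambda_0}e^{-t}\Big(E^m_h(0)+\frac1\e E^m_\phi(0)\Big),\\
E^m_\phi(t)&\le\frac3{\lambda_0}e^{-t}\big(\e E^m_h(0)+E^m_\phi(0)\big).
\end{align*}

Both bounds on $E^m_h$ also hold with $e^{-t/\e}$ in place of $e^{-t}$ after their two sides are integrated over $t\in(0,\infty)$.
\end{corollary}

In \cite{JZ}, the two bounds on $E_h^m$ are asserted with $e^{-t/\e}$ at every time. The next result rules this out.

\begin{proposition}\label{prop:sharp}
Fix $m$, $\e$ and $\delta$. Suppose that, for some $C,\lambda>0$, all solutions with sufficiently small $\cE(0)$ satisfy $E^m_h(t)\le Ce^{-\lambda t}\cE(0)$ for all $t\ge0$. Then
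\[
\lambda\le\lambda_*:=\frac{1-\operatorname{Re}\sqrt{1-4\e\delta}}{\e\delta}\le\min\Big\{4,\frac1{\e\delta}\Big\}.
\]
The same is true with $E^m_\phi(t)$ in place of $E^m_h(t)$.
\end{proposition}

\begin{remark}\label{rem:main}
\begin{itemize}
\item[(a)] The rate $1/\e$ therefore fails in both regimes for every $\e<1/4$, whatever the prefactor. Letting $\e\to1$ shows that no rate larger than $1$ works for all $\e<1$.
\item[(b)] The error in \cite[Section 6]{JZ} is the step from $E(t)\le c-\e^{-1}\int_0^tE$ to $E(t)\le ce^{-t/\e}$. The integral form of Gronwall's lemma does not allow a negative coefficient. In the parabolic regime, the eigenvalue expansion in \cite{Zhong} also points to a rate of order one.
\item[(c)] In the high field regime, \eqref{small} allows $E^m_h(0)=O(\e^{-1})$ and $E^m_\phi(0)=O(\e)$, against $O(1)$ and $O(\e^2)$ in \cite{JZ}. In the parabolic regime it allows $E_h^m(0)=O(\e^{-2})$, and $\alpha=1$ gives a decay estimate for $E^m_h+E^m_\phi$ in which $\e$ does not appear.
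\end{itemize}
\end{remark}

The only nonlinear estimate we need is the classical algebra property of $X$. It is proved, with the following constant, in Appendix \ref{app:prod}.

\begin{lemma}\label{lem:prod}
If $p=p(x,z)$, and $q=q(x,z)$ or $q=q(x,v,z)$, then $\|pq\|\le AC_1\|p\|\|q\|$.
\end{lemma}

\section{The Energy Identity for the Microscopic Equation}\label{sec:micro}

Take the inner product of \eqref{micro} with $h$ and of \eqref{m0} with $F$, and add. The transport term vanishes by skew-symmetry, and the two terms $\la F,h_1\ra$ cancel. This gives
\begin{equation}\label{idE}
\pt_t\cE=-\frac2\kappa\|ah\|^2-\frac2\tau\la Fh,ah\ra .
\end{equation}
All derivatives in $x$ and $z$ are already included, since the inner product is that of $X$.

\section{Energy Identities for the Macroscopic System}\label{sec:macro}

\subsection{Dissipation of $F$ and $h_0$}

Let $G=(1-\kappa)\|F\|^2+2\tau\la F,h_1\ra$. By \eqref{m1} and $DF=-h_0$,
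\[
\la F,\tau\pt_th_1\ra=-\|F\|^2-\|h_0\|^2-\sqrt2\la h_0,h_2\ra-\tau^{-1}\la F,h_1\ra-\la F,Fh_0\ra .
\]
Now use \eqref{m0}. In $\pt_tG+G$ the coefficient of $\la F,h_1\ra$ is $2(1-\kappa)/\tau-2/\tau+2\tau=0$, so
\begin{equation}\label{idG}
\pt_tG+G=2\|h_1\|^2-2\|h_0\|^2-(1+\kappa)\|F\|^2-2\sqrt2\la h_0,h_2\ra-2\la F,Fh_0\ra .
\end{equation}

\subsection{The term $\la h_0,h_2\ra$}

When $\kappa$ is close to $1$, the rate $e^{-t}$ leaves no room to absorb $\la h_0,h_2\ra$. We cancel this term using $J=\tau\la Sh_1,Rh_2\ra$. Since $F+Dh_0=(1-D^2)F$, \eqref{RS} gives
\[
-\la S(F+Dh_0),Rh_2\ra=-\la DF,h_2\ra=\la h_0,h_2\ra .
\]
Also $\la SDp,Rq\ra=-\la Sp,Sq\ra$ and $RD=S$. Therefore \eqref{m1} and \eqref{m2} yield
\begin{equation}\label{idJ}
\begin{split}
\pt_tJ+J={}&\la h_0,h_2\ra+\sqrt2\big(\|Sh_2\|^2-\|Sh_1\|^2\big)-\sqrt3\la Sh_1,Sh_3\ra\\
&-\frac{3-\kappa}\tau\la Sh_1,Rh_2\ra-\la S(Fh_0),Rh_2\ra-\sqrt2\la Sh_1,R(Fh_1)\ra .
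\end{split}
\end{equation}

\section{Exponential Decay and Its Rate}\label{sec:decay}

\subsection{The Lyapunov inequality}

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
By \eqref{RS} and Young's inequality, the two cross terms in \eqref{H} are together bounded in absolute value by
\[
\Big(\tfrac34\|F\|^2+\tfrac43\kappa\|h_1\|^2\Big)+\kappa\Big(\tfrac13\|h_1\|^2+\tfrac32\|h_2\|^2\Big)
\le\tfrac34\|F\|^2+\tfrac53\kappa\|h\|^2 .
\]
Since $\kappa\le\alpha\le1$, this gives $\frac14N_\alpha\le\cH\le4N_\alpha$.

Next, $\cH=(\alpha+\kappa)\cE+G+2\sqrt2\,\kappa J$. Adding \eqref{idE}, \eqref{idG} and \eqref{idJ} with these weights, we find
\[
\pt_t\cH+\cH+(Q-\alpha\cE)=\mathrm I+\mathrm{II}+\mathrm{III},
\]
where
\begin{align*}
\mathrm I={}&\kappa\|h\|^2-(2+\alpha/\kappa)\|ah\|^2-\|h_0\|^2+2\|h_1\|^2,\\
\mathrm{II}={}&4\kappa\big(\|Sh_2\|^2-\|Sh_1\|^2\big)-2\sqrt2(1-\kappa)\la h_0,h_2\ra\\
&-2\sqrt6\,\kappa\la Sh_1,Sh_3\ra-2\sqrt2\,\tau(3-\kappa)\la Sh_1,Rh_2\ra,\\
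\mathrm{III}={}&-\frac{2(\alpha+\kappa)}\tau\la Fh,ah\ra-2\la F,Fh_0\ra\\
&-2\sqrt2\,\kappa\la S(Fh_0),Rh_2\ra-4\kappa\la Sh_1,R(Fh_1)\ra .
\end{align*}
By \eqref{parseval} and $\alpha\ge\kappa$,
\[
-\mathrm I\ge(1-\kappa)\big(\|h_0\|^2+\|h_1\|^2\big)+(6-\kappa)\|h_2\|^2+(9-\kappa)\|h_3\|^2 .
\]
For $\mathrm{II}$ we use Young's inequality three times:
\begin{align*}
2\sqrt2\,|\la h_0,h_2\ra|&\le\|h_0\|^2+2\|h_2\|^2,\\
2\sqrt6\,|\la Sh_1,Sh_3\ra|&\le\|Sh_1\|^2+6\|h_3\|^2,\\
2\sqrt2\,\tau(3-\kappa)|\la Sh_1,Rh_2\ra|&\le(1+2\kappa)\|Sh_1\|^2+4\|Rh_2\|^2 .
\end{align*}
The last line requires $\kappa(3-\kappa)^2\le2+4\kappa$. This holds because $\kappa(3-\kappa)^2-4\kappa=\kappa(1-\kappa)(5-\kappa)\le5/4$. Using \eqref{RS}, we obtain
\[
\mathrm{II}\le(1-\kappa)\big(\|h_0\|^2+\|h_1\|^2\big)+(6-2\kappa)\|h_2\|^2+6\kappa\|h_3\|^2\le-\mathrm I .
\]
Finally, Lemma \ref{lem:prod} and \eqref{RS} give
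\[
|\mathrm{III}|\le AC_1\|F\|\Big(\frac{4\alpha}\tau\|h\|\|ah\|+2\|F\|\|h_0\|+2\kappa\|h\|^2\Big).
\]
Both $\|h\|^2$ and $\frac\alpha\kappa\|ah\|^2$ are at most $Q$. The three terms in the bracket are therefore at most $4Q$, $Q$ and $2Q$, which proves \eqref{lyap}.
\end{proof}

\begin{remark}
For $\e\delta\le1/2$, the multipliers $R,S$ and the term $J$ can be dropped altogether. Then $\mathrm{II}=-2\sqrt2\la h_0,h_2\ra\le\frac12\|h_0\|^2+4\|h_2\|^2\le-\mathrm I$.
\end{remark}

\subsection{The continuity argument}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta(t)=7AC_1\|F(t)\|$. By \eqref{small}, $\theta(0)\le0.007$. Consider any interval $[0,T]$ on which
\begin{equation}\label{boot}
\theta(t)\le\tfrac1{30}e^{-t/2}.
\end{equation}
There, \eqref{lyap} and \eqref{order} give
\[
\pt_t\cH+\cH\le-(1-\theta)(Q-\alpha\cE)+\theta\alpha\cE\le4\theta\cH .
\]
Since $4\int_0^T\theta\le4/15$ and $16e^{4/15}<21$, it follows that
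\[
N_\alpha(t)\le21e^{-t}N_\alpha(0)\qquad\text{for } t\in[0,T],\ \alpha\in[\kappa,1].
\]
Taking $\alpha=\kappa$ and using \eqref{small}, we get $\theta(t)\le0.007\sqrt{21}\,e^{-t/2}<\frac1{30}e^{-t/2}$. By continuity, \eqref{boot} holds for as long as the solution exists. Hence $\cE$ stays bounded, the solution is global, and the first bound in \eqref{decay} holds.

For the second bound, note that $\cH+(Q-\alpha\cE)\ge\frac14\alpha\cE+\frac14(Q-\alpha\cE)=\frac14Q$. Thus \eqref{lyap} gives $\pt_t\cH\le-(\frac14-\frac1{30})Q\le-\frac15Q$, and
\[
\int_0^\infty\|h\|^2dt\le\int_0^\infty Q\,dt\le5\cH(0)\le20N_\alpha(0).\qedhere
\]
\end{proof}

\subsection{The high field and parabolic regimes}

\begin{proof}[Proof of Corollary \ref{cor:JZ}]
We have $3/\lambda_0=21$ and $c_0^{-1}=1097600\,(AC_1)^2>(1000AC_1)^2$. In the high field regime, $N_\e=\e E^m_h+\e^{-1}E^m_\phi$, and the hypothesis reads $N_\e(0)\le\e c_0$. In the parabolic regime, $N_\e=\e E^m_h+E^m_\phi$, and the hypothesis reads $N_\e(0)\le c_0$. Since $N_\kappa\le N_\e$, condition \eqref{small} holds in both cases.

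The four pointwise estimates follow from $N_\e(t)\le21e^{-t}N_\e(0)$ by keeping one term on the left. The integrated estimates are the second bound in \eqref{decay}, because $\int_0^\infty e^{-t/\e}dt=\e$.
\end{proof}

\subsection{Failure of faster rates}

The obstruction is that a slowly varying field behaves like a damped oscillator.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose $\psi\in C_c^\infty(\R)$ with $\int\psi^2=1$, and put $\psi_s(x)=\sqrt s\,\psi(sx)$ for small $s>0$. Then $\psi_s$ has $L^2$ norm $1$, and $D\psi_s$ has $L^2$ norm $O(s)$. Take the data
\[
F(0)=s\psi_s,\qquad h(0)=-s(D\psi_s)\sqrt M .
\]
They satisfy $DF=-h_0$ and $\cE(0)=O(s^2)$, and $f(0)>0$ for small $s$. Theorem \ref{thm:main} with $\alpha=1$ gives a global solution with $\cE(t)=O(s^2)$, uniformly in $t$.

Write $(p,q)=\int pq\,\pi\,dx\,dz$ and $y_s=s^{-1}(F,\psi_s)$. By \eqref{m0}, $\tau y_s'=s^{-1}(h_1,\psi_s)$. By \eqref{m1} and Lemma \ref{lem:prod},
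\[
\kappa y_s''+y_s'+y_s=s^{-1}\big[(h_0+\sqrt2h_2,D\psi_s)-(Fh_0,\psi_s)\big]=O(s).
\]
As $s\to0$, the function $y_s$ therefore converges in $C^1_{\rm loc}$ to the solution of
\[
\kappa y''+y'+y=0,\qquad y(0)=1,\quad y'(0)=0 .
\]
Now $\kappa(y_s')^2\le s^{-2}E^m_h$ and $y_s^2\le s^{-2}\frac\delta\e E^m_\phi$. So the assumed bound on $E_h^m$ implies $(y')^2=O(e^{-\lambda t})$, and the one on $E^m_\phi$ implies $y^2=O(e^{-\lambda t})$.

The characteristic roots are $\mu_\pm=(-1\pm\sqrt{1-4\kappa})/(2\kappa)$. If they are real and distinct, the condition $y'(0)=0$ forces both exponentials to occur in $y$ and in $y'$. Otherwise they have the same real part. In either case, $\lambda\le-2\operatorname{Re}\mu_+=\lambda_*$. Lastly, $\lambda_*=4/(1+\sqrt{1-4\kappa})$ for $\kappa\le1/4$, and $\lambda_*=1/\kappa$ for $\kappa\ge1/4$.
\end{proof}

\appendix
\section*{Appendices}

\section{The proof of Lemma \ref{lem:prod}}\label{app:prod}

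For fixed $z$, let $|\cdot|$ be the norm of $H^1_x$ or of $H^1_x(L^2_v)$. On the line, $\|w\|_{L^\infty_x}^2\le\frac12\|w\|^2_{H^1_x}$. Writing $(pq,\pt_x(pq))=p\,(q,\pt_xq)+(0,q\,\pt_xp)$, we get $|pq|\le\sqrt2\,|p||q|$.

Let $p_i$ and $q_i$ be the $L^2(\pi\,dz)$ norms of $|\pt_z^ip|$ and $|\pt_z^iq|$. Inequality \eqref{sob} extends to functions with values in a Hilbert space, by testing against unit vectors. In the Leibniz formula for $\pt_z^l(pq)$, apply it to $\pt_z^ip$ when $i<l$, and to $q$ when $i=l$. With $b=\binom m{\lceil m/2\rceil}$ and $l\le m$, this gives
\begin{align*}
\big\||\pt_z^l(pq)|\big\|_{L^2(\pi dz)}
&\le\sqrt2C_1\Big(b\sum_{i<l}(p_i^2+p_{i+1}^2)^{1/2}q_{l-i}+p_l(q_0^2+q_1^2)^{1/2}\Big)\\
&\le C_1\big(2b\|p\|+\sqrt2\,p_l\big)\|q\| .
\end{align*}
Taking the $\ell^2$ norm over $0\le l\le m$ yields $\|pq\|\le C_1(2b\sqrt{m+1}+\sqrt2)\|p\|\|q\|$. The constant is at most $AC_1$, since $m\ge1$. \qed

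\section{Existence and justification of the identities}\label{app:exist}

We use the theorem of J.-L. Lions \cite[Chapter 3]{LM}. Let $V\subset H\subset V'$ be a triple of separable Hilbert spaces with dense embeddings. Let $B:V\to V'$ be bounded, with $\la BU,U\ra\ge c\|U\|_V^2-C\|U\|_H^2$ for some $c>0$. For $g\in L^2(0,T;V')$ and $U(0)\in H$, the equation $U'+BU=g$ has a unique solution in $L^2(0,T;V)\cap C([0,T];H)$, and $\pt_t\|U\|_H^2=2\la U',U\ra$.

Given $q\in L^2(0,T;X)$, consider the linear system
\begin{equation}\label{lin}
\tau\pt_th+vDh+Fe_1+\tau^{-1}a^*ah=-a^*q,\qquad\tau\pt_tF=h_1 .
\end{equation}
The projection $P_\Lambda$ onto spatial frequencies at most $\Lambda$ commutes with all operators in \eqref{lin}, and $D$ is bounded on its range. Also $v=a+a^*$ and $\|a^*h\|^2=\|ah\|^2+\|h\|^2$. So Lions' theorem applies to the projected system, with $\|(h,F)\|_H^2=\cE$ and $\|(h,F)\|_V^2=\cE+\|ah\|^2$. The computation of Section \ref{sec:micro} gives
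\[
\cE(t)+\kappa^{-1}\int_0^t\|ah\|^2\le\cE(0)+\int_0^t\|q\|^2 .
\]
This bound does not involve $\Lambda$. Applied to differences, it lets us pass to the limit $\Lambda\to\infty$ and obtain a unique solution of \eqref{lin} with the same bound. The constraint $DF=-h_0$ is preserved, because $\pt_t(DF+h_0)=0$.

Now set $q=\tilde F\tilde h$. By Lemma \ref{lem:prod} and the last bound, the map $(\tilde h,\tilde F)\mapsto(h,F)$ is a contraction on a ball of $C([0,T];X\times X)$, for some $T>0$ depending only on $AC_1$ and an upper bound for $\cE(0)$. This gives local existence, uniqueness and the continuation criterion.

Finally, the product $Fh$ enters Sections \ref{sec:micro} and \ref{sec:macro} only as the source $q$. Those computations are therefore valid for $P_\Lambda(h,F)$ with source $P_\Lambda(Fh)$. The only unbounded operator left in \eqref{idE}, \eqref{idG} and \eqref{idJ} is $a$, so their time-integrated forms pass to the limit $\Lambda\to\infty$. Thus $\cH$ is locally absolutely continuous, and \eqref{lyap} holds for almost every $t$.

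\end{document}
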